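\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\ex}{ex}

\title{A short proof of the Burr--Erd\H{o}s conjecture for hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The skeletal degeneracy of a hypergraph is the degeneracy of the graph that joins two vertices whenever they share an edge. Fox, Sankar, Simkin, Tidor, and Zhou proved that uniform hypergraphs in which this parameter is bounded have linear Ramsey number, extending Lee's solution of the Burr--Erd\H{o}s conjecture. They also bounded Tur\'an numbers in terms of it.

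We derive their Ramsey theorem and their Tur\'an upper bound from one embedding theorem with a short, self-contained proof. We shuffle the vertices of the host and deal them out one at a time, each vertex of the target keeping the first card that fits. A two-term recursion shows that each vertex needs a bounded number of cards on average. The proof does not use Lee's embedding theorem and appears to be new even for graphs.
\end{abstract}

\maketitle

\section{Introduction}

How large or how dense must a hypergraph be before it is forced to contain a given sparse hypergraph? Two quantities make this question precise. For a $k$-uniform hypergraph $H$ with $k\geq2$, the \emph{Tur\'an number} $\ex(N,H)$ is the largest size of a $k$-uniform hypergraph with $N$ vertices and no copy of $H$. The \emph{Ramsey number} $r(H;q)$ is the least $N$ such that, however the edges of the complete hypergraph $K_N^{(k)}$ are given $q$ colors, some color contains $H$. It is finite by Ramsey's theorem \cite{Ram30}.

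For graphs, both quantities are governed by degeneracy. A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbors, or equivalently, if no subgraph has minimum degree above $d$. Alon, Krivelevich, and Sudakov \cite{AKS03} showed that $\ex(N,H)=O_H(N^{2-1/(4d)})$ when $H$ is bipartite and $d$-degenerate. Burr and Erd\H{o}s \cite{BE75} conjectured that $d$-degenerate graphs have Ramsey numbers linear in their order. Chv\'atal, R\"odl, Szemer\'edi, and Trotter \cite{CRST83} settled the case of bounded maximum degree. After the nearly linear bounds of \cite{KS03,FS09}, Lee proved the full conjecture.

\begin{theorem}[{\cite{Lee17}}]
\label{thm:lee}
If $H$ is a $d$-degenerate graph with $n$ vertices, then $r(H;2)=O_d(n)$.
\end{theorem}

Kostochka and R\"odl \cite{KR06} showed that this fails for hypergraphs under the usual definition of degeneracy. Fox, Sankar, Simkin, Tidor, and Zhou \cite{FSSTZ} showed that the following parameter is the appropriate substitute.

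\begin{definition}
The \emph{$1$-skeleton} $H^{(1)}$ of a hypergraph $H$ is the graph on $V(H)$ in which two vertices are adjacent if some edge of $H$ contains both. The \emph{skeletal degeneracy} $d_1(H)$ is the least $d$ for which $H^{(1)}$ is $d$-degenerate.
\end{definition}

Their two main results are as follows.

\begin{theorem}[{\cite[Theorem 1.4]{FSSTZ}}]
\label{thm:turan}
For each $k\geq2$ there are $C_k,c_k>0$ such that every $k$-partite $k$-uniform hypergraph $H$ with two or more edges satisfies
\[\Omega_k\bigl(N^{k-C_k/d_1(H)}\bigr)\leq\ex(N,H)\leq O_H\bigl(N^{k-c_k/d_1(H)^{k-1}}\bigr).\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.5]{FSSTZ}}]
\label{thm:ramsey}
Every $k$-uniform hypergraph $H$ with $n$ vertices and $d_1(H)=d$ satisfies $r(H;q)=O_{k,d,q}(n)$.
\end{theorem}

The deeper of the two is Theorem~\ref{thm:ramsey}. Its proof in \cite{FSSTZ} follows Lee's scheme. Dependent random choice produces a host in which the moments of a \emph{defect} function are small. The target is cut into logarithmically many layers. The host is split at random to match, and concentration inequalities show that the moment bounds survive. Each layer is then embedded at random in order of decreasing defect, and this process is analyzed by repeated changes of measure along an auxiliary tree.

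As far as we know, all previous proofs of a linear bound use this scheme, even for graphs. Chen and Lin \cite{CL26} recently improved the constant in Theorem~\ref{thm:lee} to $2^{O(d^2)}$ by building the host more efficiently, but they keep the layers and the random splitting and they quote Lee's embedding theorem. Dragani\'c and Sudakov \cite{DS26} found a short argument for graphs and hypergraphs of bounded maximum degree. To reach degenerate graphs, they too appeal to Lee's technique (see the discussion in \cite{CL26}).

We give a proof with no defect function, no layers, no splitting of the host, and no concentration inequality. Both upper bounds follow in a few lines from the next statement.

\begin{theorem}
\label{thm:embed}
Let $d,\ell\geq2$ be integers and let $0<p\leq1$. Let $F$ be a $d$-degenerate $\ell$-colorable graph with $n$ vertices, and let $G$ be an $\ell$-uniform hypergraph with $N$ vertices and at least $pN^\ell/\ell!$ edges. If
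\[N\geq 12d^2\,p^{-2^\ell d^{\ell-1}}\,n,\]
then some injection $\phi\colon V(F)\to V(G)$ maps every clique of $F$ into an edge of $G$.
\end{theorem}

To prove it, we treat $V(G)$ as a shuffled deck of cards. The vertices of $F$ take turns in degeneracy order, and each is dealt cards until it receives one that can serve as its image. No card is dealt twice, so injectivity is automatic, and the only danger is running out of cards. The usual difficulty is that the images of the earlier neighbors of a vertex have a complicated joint distribution. However, if we guess how many cards each of these neighbors will need, then we may deal their images from the bottom of the deck, where the cards are uniformly random. There are few enough guesses for a union bound.

Several ingredients are borrowed. Our random \emph{roots} are a form of dependent random choice (see \cite{FS11}), and they are sampled for all color classes at once as in \cite[Lemma 5.2]{FSSTZ}. Completing partly embedded edges with fixed auxiliary vertices is a device used in \cite[Section 2]{FSSTZ} and in \cite{DS26}. The idea of blaming a bad step either on an earlier neighbor or on an event that is rare under the uniform measure is Lee's \cite[Section 4]{Lee17}. Dealing from the bottom is the standard solution to the puzzle ``Next Card Red'' \cite{Win04}, and it is a special case of Kallenberg's predictable sampling theorem \cite{Kal88}. What is new here is the embedding by dealing and its analysis through waiting times. The proofs of Theorems~\ref{thm:turan}--\ref{thm:embed} use no outside result other than Ramsey's theorem and Jensen's inequality.

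Section~\ref{sec:upper} proves Theorem~\ref{thm:embed} and the upper bound in Theorem~\ref{thm:turan}. Section~\ref{sec:lower} supplies the lower bound, which is not needed elsewhere. Section~\ref{sec:ramsey} deduces Theorem~\ref{thm:ramsey}, and Section~\ref{sec:remarks} discusses the constants.

\section{Upper bounds on the Tur\'an number}
\label{sec:upper}

We first record how the embedding theorem bounds Tur\'an numbers.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:turan} assuming Theorem~\ref{thm:embed}]
Let $H$ have $n$ vertices, and put $d=\max\{d_1(H),2\}$ and $\varepsilon=2^{-k}d^{-(k-1)}$. Let $G$ be an $H$-free $k$-uniform hypergraph with $N$ vertices and $pN^k/k!>0$ edges. The graph $F=H^{(1)}$ is $k$-colorable, and an injection as in Theorem~\ref{thm:embed} with $\ell=k$ would map each edge of $H$ onto an edge of $G$. Hence $N<12d^2p^{-1/\varepsilon}n$, which gives
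\[\ex(N,H)\leq(12d^2n)^{\varepsilon}N^{k-\varepsilon}/k!.\]
Since $d_1(H)\geq k-1$, we have $d=d_1(H)$ unless $k=2$ and $d_1(H)=1$, in which case $\varepsilon=1/8$. Thus $c_k=2^{-k-1}$ works in all cases.
\end{proof}

The rest of this section proves Theorem~\ref{thm:embed}.

\subsection{Roots}

\begin{setup}
\label{stp}
Let $d,\ell\geq2$. Let $G$ be an $\ell$-uniform hypergraph with $N$ vertices and let $F$ be a $d$-degenerate graph with $n\geq1$ vertices and a proper coloring $\chi\colon V(F)\to[\ell]$. Order $V(F)$ so that the set $P(v)$ of earlier neighbors of each vertex $v$ has size at most $d$.

Let $X_1,\dots,X_\ell$ be independent uniformly random elements of $V(G)^{2d}$. We call the entries of $X_i$ the \emph{roots} of color $i$. Let $A$ be the event that $\{x_1,\dots,x_\ell\}\in E(G)$ for all $x_1\in X_1,\dots,x_\ell\in X_\ell$, and write $\rho=\Pr(A)$.
\end{setup}

The following estimate is the usual convexity argument for counting complete partite hypergraphs, which goes back to Erd\H{o}s \cite{Erd64}.

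\begin{lemma}
\label{lem:roots}
If $G$ has at least $pN^\ell/\ell!$ edges, then $\rho\geq p^{(2d)^\ell}$.
\end{lemma}

\begin{proof}
Let $p_i$ be the probability of the event defined like $A$, but with each of $X_{i+1},\dots,X_\ell$ shortened to its first entry. Then $p_0\geq p$ and $p_\ell=\rho$. Given all the tuples other than $X_i$, the events defining $p_{i-1}$ and $p_i$ ask that the first entry of $X_i$, respectively all its entries, lie in one and the same set. If $\beta N$ is the size of this set, then $p_i=\E[\beta^{2d}]\geq\E[\beta]^{2d}=p_{i-1}^{2d}$ by Jensen's inequality.
\end{proof}

Let $K$ be a clique of $F$, possibly empty, and let $\psi$ be a map into $V(G)$ that is defined on $K$. Call $K$ \emph{good} under $\psi$ if filling in the missing colors with roots always gives an edge, that is, if
\[\psi(K)\cup\{x_h:h\in[\ell]\setminus\chi(K)\}\in E(G)\qquad\text{for all choices of }x_h\in X_h.\]
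In particular, the empty clique is good exactly when $A$ occurs.

Given $v\in V(F)$ and a map $\psi$ defined on $P(v)$, the \emph{candidate set} $C(v,\psi)$ consists of those $x\in V(G)$ for which setting $\psi(v)=x$ makes $K\cup\{v\}$ good for every clique $K\subseteq P(v)$, including $K=\emptyset$. It has the following properties, where $i=\chi(v)$.
\begin{enumerate}[(a)]
\item\label{it:indep} $C(v,\psi)$ is determined by $\psi|_{P(v)}$ and the tuples $X_h$ with $h\neq i$. Indeed, the color $i$ is never missing from $K\cup\{v\}$.
\item\label{it:disj} $C(v,\psi)$ is disjoint from $\psi(P(v))$. Indeed, the two vertices of a good clique $\{u,v\}$ have different images, since an edge of $G$ has $\ell$ distinct vertices.
\item\label{it:roots} If every clique $K\subseteq P(v)$ is good under $\psi$, then $X_i\subseteq C(v,\psi)$. Indeed, the color $i$ is missing from each such $K$, so it may be filled in with any root from $X_i$.
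\end{enumerate}

\subsection{Embedding}

\begin{algorithm}
\label{alg}
Independently of the roots, arrange $V(G)$ in a uniformly random order. We call this arrangement the \emph{deck} and its elements \emph{cards}.
\begin{enumerate}[1.]
\item If $A$ does not occur, stop.
\item Process the vertices $v$ of $F$ in order. Deal cards to $v$ from the top of the deck until one of them lies in $C(v,\phi)$, and let $\phi(v)$ be that card. Dealt cards never return to the deck. If a card is needed and none is left, stop.
\end{enumerate}
Let $T_v$ be the number of cards dealt to $v$, with $T_v=0$ if $v$ is never reached.
\end{algorithm}

The partial map $\phi$ is always injective. Moreover, throughout step 2,
\begin{equation}
\label{eq:invariant}
\text{every clique of $F$ on which $\phi$ is defined is good under $\phi$.}
\end{equation}
For the empty clique this holds by step 1. Any other clique has the form $K\cup\{w\}$ with $K\subseteq P(w)$, and it is good because $\phi(w)\in C(w,\phi)$.

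The next lemma is the heart of the proof. Its probability is taken over both the roots and the deck, with no conditioning on $A$.

\begin{lemma}
\label{lem:bottom}
Fix $v\in V(F)$, an integer $j\geq1$, and an integer $a_u\geq1$ for each $u\in P(v)$. Then
\[\Pr\bigl(T_v>j\text{ and }T_u=a_u\text{ for all }u\in P(v)\bigr)\leq(d/j)^{2d}.\]
\end{lemma}

\begin{proof}
Call this event $B$. Put $i=\chi(v)$, and list $P(v)$ in order as $u_1,\dots,u_s$. We may assume that $s+j\leq N$, as otherwise $B$ is impossible.

Change the way the cards are dealt: the $a_u$-th card for each $u\in P(v)$ and the first $j$ cards for $v$ now come from the \emph{bottom} of the deck, while all other cards still come from the top. The end used at each step depends only on the roots and on the cards already dealt. Given this information, the remaining cards are in uniformly random order, so the next card is uniform among them whichever end it comes from. The change therefore preserves the joint distribution of the roots and the sequence of dealt cards, and hence the probability of $B$.

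Let $y_1,\dots,y_s,z_1,\dots,z_j$ be the lowest $s+j$ cards of the initial deck, read from the bottom up. Define $\psi(u_m)=y_m$ for $1\leq m\leq s$, and put $C=C(v,\psi)$. Suppose that $B$ occurs in the changed process. Each $u_m$ is then dealt exactly one card from the bottom, and this is the card it keeps, so $\phi(u_m)=y_m$. Thus $C$ is the candidate set of $v$, and $v$ is dealt $z_1,\dots,z_j$ and rejects them all. By \eqref{eq:invariant} and \ref{it:roots}, it follows that $B$ implies
\begin{equation}
\label{eq:unlikely}
X_i\subseteq C\qquad\text{and}\qquad z_1,\dots,z_j\notin C.
\end{equation}

To bound the probability of \eqref{eq:unlikely}, condition only on $y_1,\dots,y_s$ and on the tuples $X_h$ with $h\neq i$. By \ref{it:indep} this determines $C$; say $|C|=\alpha N$. The tuple $X_i$ is still uniform, so it lies in $C$ with probability $\alpha^{2d}$. Independently, $z_1,\dots,z_j$ are sampled without replacement from $V(G)\setminus\{y_1,\dots,y_s\}$. This set contains $C$ by \ref{it:disj}, so they all miss $C$ with probability at most $(1-\alpha)^j$. Hence \eqref{eq:unlikely} has conditional probability at most
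\[\alpha^{2d}e^{-\alpha j}\leq\Bigl(\frac{2d}{ej}\Bigr)^{2d}\leq\Bigl(\frac dj\Bigr)^{2d},\]
where we used that the left side is maximized over $\alpha\geq0$ at $\alpha=2d/j$.
\end{proof}

\begin{lemma}
\label{lem:tail}
For every $v\in V(F)$ and every integer $j\geq1$, we have $\Pr(T_v>j)\leq(4d^2/j)^d$.
\end{lemma}

\begin{proof}
We use induction along the ordering of $V(F)$, for all $j$ at once. If $T_v>j$, then either $T_u>2j$ for some $u\in P(v)$, or $(T_u)_{u\in P(v)}$ is one of the at most $(2j)^d$ vectors with entries in $\{1,\dots,2j\}$. The induction hypothesis and Lemma~\ref{lem:bottom} give
\[\Pr(T_v>j)\leq d\Bigl(\frac{4d^2}{2j}\Bigr)^d+(2j)^d\Bigl(\frac dj\Bigr)^{2d}=(d+1)\Bigl(\frac{2d^2}{j}\Bigr)^d\leq\Bigl(\frac{4d^2}{j}\Bigr)^d.\]
When $P(v)$ is empty the first alternative cannot occur, so this also starts the induction.
\end{proof}

\subsection{Putting it all together}

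\begin{proposition}
\label{prop:rho}
In Setup~\ref{stp}, suppose that $\rho>0$ and $N\geq12d^2\rho^{-1/d}n$. Then some injection $\phi\colon V(F)\to V(G)$ maps every clique of $F$ into an edge of $G$.
\end{proposition}

\begin{proof}
Put $L=4d^2\rho^{-1/d}>1$. By Lemma~\ref{lem:tail}, $\Pr(T_v>j\mid A)\leq\min\{1,(L/j)^d\}$ for all $j\geq1$. As $d\geq2$,
\[\E[T_v\mid A]=\sum_{j\geq0}\Pr(T_v>j\mid A)\leq1+\int_0^\infty\min\{1,(L/x)^2\}\,dx=1+2L<3L.\]
Therefore $\E[\sum_vT_v\mid A]<3Ln\leq N$, and there is an outcome in which $A$ occurs and fewer than $N$ cards are dealt. In this outcome the deck does not run out, so Algorithm~\ref{alg} defines the injection $\phi$ on all of $V(F)$. By \eqref{eq:invariant}, it maps each clique into an edge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
Lemma~\ref{lem:roots} gives $\rho>0$ and $\rho^{-1/d}\leq p^{-2^\ell d^{\ell-1}}$, so Proposition~\ref{prop:rho} applies.
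\end{proof}

\section{Lower bounds on the Tur\'an number}
\label{sec:lower}

The lower bound comes from the deletion method. We have nothing to add to the argument in \cite[Section 3]{FSSTZ}, and we include it so that Theorem~\ref{thm:turan} is proved in full.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:turan}]
We take $C_k=k^3$. Write $d=d_1(H)$ and let $N\geq k$. Since $H$ has at least two edges, $\ex(N,H)\geq1$. This suffices if $d\leq k^2$ or $N\leq2k^k$, so assume that neither holds.

The graph $H^{(1)}$ has a subgraph $J$ with minimum degree at least $d$. If $J$ has $m$ vertices, then it has at least $dm/2$ edges. Take a random graph on $N$ vertices with edge probability $N^{-2/d}$. It has at most one copy of $J$ in expectation, and at least $k^{-k}N^{k-k(k-1)/d}$ cliques of order $k$ in expectation. Delete an edge from each copy of $J$. Each deletion destroys at most $N^{k-2}$ of these cliques, so for some outcome the number that remain is at least
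\[k^{-k}N^{k-k(k-1)/d}-N^{k-2}\geq\tfrac12k^{-k}N^{k-k^3/d}.\]
The remaining cliques are the edges of a $k$-uniform hypergraph whose $1$-skeleton has no copy of $J$. This hypergraph is $H$-free.
\end{proof}

\section{Linear Ramsey number}
\label{sec:ramsey}

Following Kostochka and R\"odl \cite{KR06}, we pass from a coloring to the hypergraph of its monochromatic cliques. The result is an explicit form of Theorem~\ref{thm:ramsey}. Its assumption on $d$ costs nothing, since $d$ is only an upper bound for $d_1(H)$.

\begin{theorem}
\label{thm:explicit}
Let $d\geq\max\{2,k-1\}$ and $R=r(K_{d+1}^{(k)};q)$. Every $k$-uniform hypergraph $H$ with $n$ vertices and $d_1(H)\leq d$ satisfies
\[r(H;q)\leq12d^2\bigl(qR^{d+1}\bigr)^{2^{d+1}d^d}\,n.\]
\end{theorem}

\begin{proof}
Put $\ell=d+1$, let $N\geq R$ be the right-hand side, and color the edges of $K_N^{(k)}$ with $q$ colors. Every set of $R$ vertices contains a monochromatic clique of order $\ell$, so the number of such cliques is at least
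\begin{equation}
\label{eq:count}
\binom NR\Big/\binom{N-\ell}{R-\ell}=\binom N\ell\Big/\binom R\ell\geq(N/R)^\ell.
\end{equation}
At least a $1/q$ fraction of them have the same color, say red. Let $G$ be the $\ell$-uniform hypergraph whose edges are the red cliques of order $\ell$.

The graph $F=H^{(1)}$ is $d$-degenerate, so the greedy algorithm colors it with $\ell$ colors. Theorem~\ref{thm:embed} now applies with $p=1/(qR^\ell)$. Each edge of $H$ is a clique of $F$, so the resulting injection maps it into a red clique. We have found a red copy of $H$.
\end{proof}

\section{Concluding remarks}
\label{sec:remarks}

The shorter proof retains the tower-type bounds of \cite{FSSTZ}. Write $\exp^{(m)}(x)$ for a tower of $m$ twos with $x$ on top. Erd\H{o}s and Rado \cite{ER52} proved that $r(K_{d+1}^{(k)};q)\leq\exp^{(k-1)}(O_{k,q}(d))$. Theorem~\ref{thm:explicit} therefore gives
\[r(H;q)\leq\exp^{(k-1)}(O_{k,q}(d))\,n\quad\text{for }k\geq4,\qquad r(H;q)\leq\exp^{(2)}(O_q(d\log d))\,n\quad\text{for }k=3.\]
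These are the estimates stated in \cite[Section 6]{FSSTZ}. It is conjectured there that the factor $\log d$ is unnecessary, and our argument does not settle this. On the Tur\'an side, the case $k=2$, $d\geq2$ of Section~\ref{sec:upper} recovers the exponent $2-1/(4d)$ of \cite{AKS03}.

For Ramsey numbers one can also bypass Lemma~\ref{lem:roots}. Suppose that $H^{(1)}$ is $d$-degenerate and $\ell$-colorable, with $d\geq2$ and $\ell\geq k$. Put $M=2d\ell$ and $R'=r(K_M^{(k)};q)$, and let $N\geq R'$. As in \eqref{eq:count}, some color contains at least $(N/R')^M/q$ cliques of order $M$. Let $G$ consist of the cliques of order $\ell$ in that color. The event $A$ occurs whenever the $M$ roots form a clique of order $M$ in that color, so $\rho\geq1/(qR'^M)$. Proposition~\ref{prop:rho} then gives
\[r(H;q)\leq12qd^2\,r\bigl(K_{2d\ell}^{(k)};q\bigr)^{2\ell}\,n.\]
For graphs and two colors this is $2^{O(d\ell^2)}n$. It is weaker than the bound $2^{O(d\ell)}n$ of Chen and Lin \cite{CL26}, but its exponent is still polynomial in $d$. It would be interesting to know whether the present approach can reach the bound $2^{O(d)}n$ conjectured by Sudakov \cite{Sud11}.

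\begin{thebibliography}{99}

\bibitem{AKS03}
N.~Alon, M.~Krivelevich, and B.~Sudakov, \emph{Tur\'an numbers of bipartite graphs and related Ramsey-type questions}, Combin. Probab. Comput. \textbf{12} (2003), 477--494.

\bibitem{BE75}
S.~A. Burr and P.~Erd\H{o}s, \emph{On the magnitude of generalized Ramsey numbers for graphs}, in Infinite and Finite Sets, Vol.~I, Colloq. Math. Soc. J\'anos Bolyai \textbf{10}, North-Holland, 1975, 215--240.

\bibitem{CL26}
W.~Chen and Q.~Lin, \emph{Ramsey numbers of degenerate graphs: a single-exponential bound}, arXiv:2612.04043.

\bibitem{CRST83}
V.~Chv\'atal, V.~R\"odl, E.~Szemer\'edi, and W.~T. Trotter, Jr., \emph{The Ramsey number of a graph with bounded maximum degree}, J. Combin. Theory Ser. B \textbf{34} (1983), 239--243.

\bibitem{DS26}
N.~Dragani\'c and B.~Sudakov, \emph{Ramsey numbers of sparse graphs: the power of many cliques}, arXiv:2612.02430.

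\bibitem{Erd64}
P.~Erd\H{o}s, \emph{On extremal problems of graphs and generalized graphs}, Israel J. Math. \textbf{2} (1964), 183--190.

\bibitem{ER52}
P.~Erd\H{o}s and R.~Rado, \emph{Combinatorial theorems on classifications of subsets of a given set}, Proc. London Math. Soc. (3) \textbf{2} (1952), 417--439.

\bibitem{FSSTZ}
J.~Fox, M.~Sankar, M.~Simkin, J.~Tidor, and Y.~Zhou, \emph{Ramsey and Tur\'an numbers of sparse hypergraphs}, arXiv:2401.00359.

\bibitem{FS09}
J.~Fox and B.~Sudakov, \emph{Two remarks on the Burr--Erd\H{o}s conjecture}, European J. Combin. \textbf{30} (2009), 1630--1645.

\bibitem{FS11}
J.~Fox and B.~Sudakov, \emph{Dependent random choice}, Random Structures Algorithms \textbf{38} (2011), 68--99.

\bibitem{Kal88}
O.~Kallenberg, \emph{Spreading and predictable sampling in exchangeable sequences and processes}, Ann. Probab. \textbf{16} (1988), 508--534.

\bibitem{KR06}
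A.~V. Kostochka and V.~R\"odl, \emph{On Ramsey numbers of uniform hypergraphs with given maximum degree}, J. Combin. Theory Ser. A \textbf{113} (2006), 1555--1564.

\bibitem{KS03}
A.~Kostochka and B.~Sudakov, \emph{On Ramsey numbers of sparse graphs}, Combin. Probab. Comput. \textbf{12} (2003), 627--641.

\bibitem{Lee17}
C.~Lee, \emph{Ramsey numbers of degenerate graphs}, Ann. of Math. (2) \textbf{185} (2017), 791--829.

\bibitem{Ram30}
F.~P. Ramsey, \emph{On a problem of formal logic}, Proc. London Math. Soc. (2) \textbf{30} (1930), 264--286.

\bibitem{Sud11}
B.~Sudakov, \emph{A conjecture of Erd\H{o}s on graph Ramsey numbers}, Adv. Math. \textbf{227} (2011), 601--609.

\bibitem{Win04}
P.~Winkler, \emph{Mathematical Puzzles: A Connoisseur's Collection}, A K Peters, 2004.

\end{thebibliography}

\end{document}
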